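\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pwsat}{\textsc{Pathwidth SAT}}
\newcommand{\lsat}{\textsc{Linked SAT}}
\newcommand{\disjpath}{\textsc{Disjoint Paths}}
\newcommand{\dist}{\textsc{Distortion}}
\newcommand{\chnum}{\textsc{Chromatic Number}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\problem}[4]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1\par
\noindent\begin{tabularx}{\linewidth}{rX}
Input: & #2\\ Parameter: & #3\\ Question: & #4
\end{tabularx}}}\end{center}}

\title{Slightly Superexponential Problems:\\ Exact Exponents and Planar Disjoint Paths}
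\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Marx, and Saurabh proved that the factor $2^{O(k\log k)}$ in the running time of several parameterized algorithms is unavoidable under the Exponential Time Hypothesis. That hypothesis has reportedly been refuted, and Molter has recovered some of the bounds from $\FPT\ne\mathrm W[1]$. We show, without any hypothesis, that three of these problems are equivalent to SAT parameterized by pathwidth, under reductions that preserve the leading constant of the exponent. This has the following consequences.
\begin{itemize}
\item \disjpath\ on \emph{planar} graphs of maximum degree 3 has no $2^{o(w\log w)}n^{O(1)}$ time algorithm unless $\FPT=\mathrm W[1]$, where $w$ is the treewidth, the pathwidth, or even the cutwidth. This answers a question of Baste and Sau. The previous bound for planar graphs was $2^{o(w)}$.
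\item Each of \dist, \disjpath\ (planar or not, by pathwidth), and \chnum\ (by pathwidth) has a $2^{o(k\log k)}n^{O(1)}$ time algorithm, where $k$ is its parameter, \emph{if and only if} $\XNLP\subseteq\FPT$. Here little-$o$ is effective.
\item Each of them has a $k^{(1-\varepsilon)k}n^{O(1)}$ time algorithm for some $\varepsilon>0$ if and only if the Primal Pathwidth SETH fails. We give matching $k^k2^{O(k)}n^{O(1)}$ time algorithms for \dist\ and for \disjpath\ parameterized by treewidth.
\end{itemize}
\end{abstract}

\section{Introduction}
A parameterized problem is fixed-parameter tractable (FPT) if instances of size $n$ with parameter $k$ can be solved in time $f(k)n^{O(1)}$. Once this is known, the next task is to find the best $f$. Many dynamic programs have to remember an ordering or a labeling of $k$ objects, and for them $f(k)=2^{O(k\log k)}$.

Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that this growth can be inherent. Under the Exponential Time Hypothesis (ETH), they excluded $f(k)=2^{o(k\log k)}$ for \textsc{Closest String}, for \dist, and for \disjpath\ and \chnum\ parameterized by treewidth. In October 2026, two manuscripts reported subexponential algorithms for 3SAT~\cite{OpenAI,Anthropic}. We use neither of them, but they make it necessary to ask what these lower bounds really depend on. Molter~\cite{Molter} showed that $\FPT\ne\mathrm W[1]$ is enough for the last three problems.

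Three questions remain. Which assumption is \emph{necessary}? What is the constant in the exponent? And does the bound for \disjpath\ hold in planar graphs? Baste and Sau~\cite{BS} posed the last question in 2013. Planarity often removes the logarithm from the exponent, because disjoint paths in a disc can pair up $w$ boundary vertices in only $2^{O(w)}$ ways~\cite{DPBF}.

We address all three questions with one theorem. Consider the following problems, each with a \emph{measure} $\mu$. Logarithms are binary, and all parameters are at least 2 and are given in unary.
\begin{itemize}
\item[(P1)] SAT with a given path decomposition of width at most $p$. Here $\mu=p$.
\item[(P2)] \dist\ with distortion $d$. Here $\mu=d\log d$.
\item[(P3)] \disjpath\ with a given path decomposition of width at most $w$. Here $\mu=w\log w$.
\item[(P4)] \disjpath\ on planar graphs of maximum degree 3, with a given vertex ordering of cutwidth at most $w$. Here $\mu=w\log w$.
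\item[(P5)] \chnum\ with a given path decomposition of width at most $w$. Here $\mu=w\log w$.
\end{itemize}

\begin{theorem}\label{th:main}
For any two of (P1)--(P5), there is a polynomial-time many-one reduction from the first to the second that maps instances of size $n$ and measure $\mu$ to instances of measure at most $\mu+o(\mu)+O(\log n)$.
\end{theorem}

As in~\cite{KK,Molter}, little-$o$ is effective: $o(x)$ denotes a function bounded by $x/\iota(x)$ for a computable, positive, nondecreasing, unbounded $\iota$. The class XNLP~\cite{EST,BGNS} consists of the parameterized problems that a nondeterministic machine can solve in time $f(k)n^{O(1)}$ and space $f(k)\log n$ simultaneously, for a computable $f$. It contains \textsc{Clique}, and complete problems for every $\mathrm W[t]$. So $\FPT\ne\mathrm W[t]$, for any $t$, implies $\XNLP\not\subseteq\FPT$.

\begin{corollary}\label{cor:coarse}
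Each of (P1)--(P5) can be solved in time $2^{o(\mu)}n^{O(1)}$ if and only if $\XNLP\subseteq\FPT$.
\end{corollary}

The Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis} states that (P1) cannot be solved in time $(2-\varepsilon)^pn^{O(1)}$ for any $\varepsilon>0$. It follows from the Strong ETH (SETH), but we know of no way to refute it using~\cite{OpenAI,Anthropic}. The first part of the next statement does not depend on its fate.

\begin{corollary}\label{cor:fine}
The infimum of the numbers $\gamma$ for which time $2^{\gamma\mu}n^{O(1)}$ is achievable is the same for all of (P1)--(P5). It is at most 1, and it equals 1 if and only if the pw-SETH holds.
\end{corollary}

Treewidth is at most pathwidth, which is at most cutwidth. Hence the lower bounds in both corollaries also hold for treewidth. Problem by problem, the results compare with earlier work as follows.
\begin{itemize}
\item For \disjpath\ in general graphs, Molter~\cite{Molter} excludes $2^{o(w\log w)}$ under $\FPT\ne\mathrm W[1]$. Byun and Matsubayashi~\cite{BM} obtain the constant 1 for pathwidth in directed graphs under the SETH, and van Iersel, Jones, and Weller~\cite{IJW} treat the cutwidth of acyclic digraphs under the ETH. For planar graphs, the best bound we know of excludes only $2^{o(w)}$, under the ETH~\cite{BS}; see also~\cite{WZ}. We obtain both the logarithm and the constant in undirected planar graphs, from weaker assumptions. We also lower the factor $2^{2w\log w+O(w)}$ for treewidth~\cite{Scheffler,BM} to $2^{w\log w+O(w)}$.
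\item For \dist, Fellows et al.~\cite{Fellows} give an algorithm with the factor $(2d+1)^{2d}$, and the lower bounds of~\cite{LMS,Molter} leave the constant in the exponent open. We achieve $d^d2^{O(d)}$, with a larger polynomial factor, and show that this is optimal under the pw-SETH.
\item For \chnum, the bound under $\FPT\ne\mathrm W[1]$ appears in~\cite{Molter}. We add the exact equivalence, which costs little extra work.
\end{itemize}
We do not improve the bounds for \textsc{Closest String}, or for \chnum\ parameterized by vertex cover number.

Equivalences with SAT of bounded width were established for single-exponential problems by Iwata and Yoshida~\cite{IY} and by Lampis~\cite{Lampis}. Koana and Kumabe~\cite{KK} recently found problems whose subexponential solvability is equivalent to $\FPT=\mathrm W[1]$. Theorem~\ref{th:main} carries this line of work to the slightly superexponential range.

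Section~\ref{sec:basic} introduces an auxiliary problem in which almost all information travels in the form of permutations. Each later section reduces it to one natural problem, and reduces that problem back to SAT.

\section{Basic problems}\label{sec:basic}
We write $[k]=\{1,\dots,k\}$. A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. Every edge must lie in a bag, and the bags containing any one vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. If the tree is a path, we have a \emph{path decomposition}. The \emph{cutwidth} of a vertex ordering is the largest number of edges joining a prefix to the remaining vertices. An ordering of cutwidth $w$ gives a path decomposition of width at most $w$: let the $i$-th bag contain the $i$-th vertex and all earlier vertices that have a neighbor in position $i$ or later.

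\subsection{\pwsat}
A path decomposition of a CNF formula is a sequence of bags of variables in which each variable occupies an interval and each clause lies in some bag. Problem (P1) is the following.

\problem{\pwsat}{A CNF formula with a path decomposition of width at most $p$.}{$p$}{Is the formula satisfiable?}

Splitting long clauses increases the width by at most 2, so it does not matter whether the pw-SETH is stated for SAT or for 3SAT. The two facts in this subsection are known in essence~\cite{ACLPT,Lampis,BGJJL,CG}. We include proofs because we need the leading constant in the first and the precise form of the second.

Our machines are nondeterministic. They have a read-only input of length $n$, a binary \emph{main tape} of $s$ cells, and $O(\log(n+s))$ further bits of memory.

\begin{lemma}\label{lem:machine}
Fix a machine. Given an input of length $n$ and bounds $s$ and $T$, one can construct in time $(nsT)^{O(1)}$ an instance of \pwsat\ with $p=s+O(\log(n+s))$ that is satisfiable if and only if the machine can accept within $T$ steps.
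\end{lemma}
\begin{proof}
For each time $\tau$, introduce one variable per cell of the main tape, and a \emph{control word} of $O(\log(n+s))$ variables. The control word records the state, the head positions, the further memory, the symbol scanned on the main tape, and the next nondeterministic choice. Fix the initial configuration, require acceptance at the end, and require consecutive control words to obey the transition rule. For each cell $i$ add the following constraint. If the head is on $i$ at time $\tau$, then the cell holds the scanned symbol at time $\tau$ and the written symbol at time $\tau+1$. Otherwise it does not change.

Each constraint has $O(\log(n+s))$ variables, so polynomially many clauses express it. Let bag $(\tau,i)$ contain the control words of times $\tau$ and $\tau+1$, the cells $i,\dots,s$ of time $\tau$, and the cells $1,\dots,i$ of time $\tau+1$. In lexicographic order, these bags form the required decomposition.
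\end{proof}

\begin{proposition}\label{prop:xnlp}
\pwsat\ can be solved in time $2^{o(p)}n^{O(1)}$ if and only if $\XNLP\subseteq\FPT$.
\end{proposition}
\begin{proof}
Suppose that time $2^{p/\iota(p)}n^{O(1)}$ is achievable. By Lemma~\ref{lem:machine}, an instance $(I,k)$ of a problem in XNLP can be turned, in FPT time, into a formula with $p\le f(k)\log|I|$, for a computable $f$. If $\iota(p)\ge f(k)$, then $2^{p/\iota(p)}\le|I|$. Otherwise $p$ is bounded by a computable function of $k$. In both cases we decide the instance in FPT time.

Conversely, allow instances of \pwsat\ to be padded, and take $\lceil p/\log n\rceil$ as the parameter, where $n$ is the padded length. This problem is in XNLP, since a machine can guess the assignment bag by bag. Suppose it can be solved in time $f(k)n^c$ for parameter $k$, where $f$ is computable and increasing. Choose a nondecreasing, unbounded function $k(p)\geq 1$, computable in time polynomial in $p$, with $f(k(p))\le p$ for large $p$. Given a formula of size $n$, pad it to length $\max\{n,2^{\lceil p/k(p)\rceil}\}$. Its parameter is then at most $k(p)$, so we solve it in time $2^{O(p/k(p))}n^{O(1)}$.
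\end{proof}

\subsection{\lsat}
Let $B=2^L$. A \emph{word} is a tuple of $L$ distinct variables. An assignment $\phi$ gives a word $a$ a value $\phi(a)\in\{0,\dots,B-1\}$. We write $[a\ne x]$ for the clause of $L$ literals that is false exactly when $\phi(a)=x$. A \emph{block} is a tuple $\mathbf a=(a_1,\dots,a_B)$ of disjoint words. Its \emph{distinctness clauses} are $[a_u\ne x]\vee[a_v\ne x]$ for all $u<v$ and all $x$. They hold exactly when $\phi(\mathbf a)$ is a permutation of $0,\dots,B-1$.

Given bags $X_1,\dots,X_T$, a \emph{link} is a tuple $(j,\alpha,\beta,\mathbf a,\mathbf a')$. Here $j\in[r]$ is its \emph{channel}, $\alpha<\beta$, and $\mathbf a$ and $\mathbf a'$ are blocks contained in $X_\alpha$ and $X_\beta$, respectively.

\problem{\lsat}{Integers $r\ge2$ and $b\ge B=2^L\ge 2$. A CNF formula $\psi$ with a path decomposition $X_1,\dots,X_T$ whose bags have size at most $b$. A set of links, where links on the same channel have disjoint intervals $[\alpha,\beta]$. The formula contains the distinctness clauses of all linked blocks.}{$rB+b$}{Does $\psi$ have a satisfying assignment $\phi$ with $\phi(\mathbf a)=\phi(\mathbf a')$ for every link?}

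We assume that no clause is empty or contains two opposite literals, and we assign each clause to one bag containing it. The next lemma moves all but a negligible part of the width into the channels. Byun and Matsubayashi~\cite{BM} also divide the information among several smaller permutations. In our setting the permutations must in addition be rewritten as variables come and go.

\begin{lemma}\label{lem:linked}
\pwsat\ reduces in polynomial time to \lsat\ with $rB\le(1+o(1))\,p/\log p$ and $b=O(p/\log^2p)$.
\end{lemma}
\begin{proof}
We may assume that $p$ exceeds a suitable constant. Let $B=2^L$ be the largest power of two not exceeding $p/\log^3p$, so that $L\ge\log p-3\log\log p-1$.

For a permutation $\pi=(\pi_1,\dots,\pi_B)$, let $c_u(\pi)=|\{v>u:\pi_v<\pi_u\}|$. The map $\pi\mapsto(c_1,\dots,c_B)$, the Lehmer code, is a bijection onto $\prod_u\{0,\dots,B-u\}$. Let $\dec(\pi)$ be the concatenation, over all $u$, of the $\lfloor\log(B-u+1)\rfloor$ lowest bits of $c_u(\pi)$. Then $\dec$ maps onto $\{0,1\}^m$, where
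\[
B(L-3)\le\log(B!)-B\le m\le BL .
\]
Set $r=\lceil(p+1)/m\rceil$. Then $rB\le(p+1)/(L-3)+B=(1+o(1))\,p/\log p$.

By repeating and deleting bags, we may assume that the given formula has clauses $K_1,\dots,K_M$ and bags $Y_1,\dots,Y_M$, with $K_i$ contained in $Y_i$. Put $Y_0=\emptyset$. Each variable occupies an interval of bags. So greedy coloring gives each variable $x$ an address $(j(x),h(x))\in[r]\times[m]$ such that variables in a common bag have different addresses.

The formula $\psi$ consists of \emph{stages} $(i,j)\in[M]\times[r]$, in lexicographic order. The \emph{main variables} of stage $(i,j)$ are a copy $x^i$ of each $x\in Y_i$ with $j(x)=j$, two blocks $\mathbf{in}_{i,j}$ and $\mathbf{out}_{i,j}$, and two flags $f_{i,j-1}$ and $f_{i,j}$. The stage has the following constraints.
\begin{enumerate}
\item The distinctness clauses of both blocks.
\item Each copy $x^i$ equals bit $h(x)$ of $\dec(\mathbf{out}_{i,j})$. If $x\in Y_{i-1}$, it also equals bit $h(x)$ of $\dec(\mathbf{in}_{i,j})$.
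\item If $f_{i,j}$ is true, then $f_{i,j-1}$ is true or one of the copies of this stage satisfies $K_i$.
\end{enumerate}
We also require $f_{i,0}$ to be false and $f_{i,r}$ to be true. An equation in group 2 refers to one bit of $c_u(\mathbf a)$, for some $u$ and some block $\mathbf a$. We express it with private counter words $e_u,\dots,e_B$. We require $e_u=0$, and for $v>u$ we require $e_v=e_{v-1}+1$ if $a_v<a_u$, and $e_v=e_{v-1}$ otherwise. Then we equate $x^i$ with the appropriate bit of $e_B$. Each of these relations has at most $4L$ variables and so needs at most $B^4$ clauses.

The first and last bags of a stage are two separate bags containing just its main variables. Between them there is one bag for each equation in group 2, containing the main variables and the counters of that equation. Thus we can take $b=4BL+2=O(p/\log^2p)$. For $i<M$, we link $\mathbf{out}_{i,j}$ in the last bag of stage $(i,j)$ to $\mathbf{in}_{i+1,j}$ in the first bag of stage $(i+1,j)$, on channel $j$. Links on one channel have disjoint intervals.

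Suppose the original formula has a satisfying assignment. Give each copy the value of its variable. As $\dec$ is onto, we can choose permutations $\mathbf{out}_{i,j}$ that encode these values. Set $\mathbf{in}_{i+1,j}=\mathbf{out}_{i,j}$, and let $\mathbf{in}_{1,j}$ be any permutation. Let $f_{i,j}$ say whether some variable $x$ with $j(x)\le j$ satisfies $K_i$. With the correct counter values, all constraints hold.

Conversely, in any solution of the new instance, the links and group 2 give $x^i=x^{i+1}$ for all $x\in Y_i\cap Y_{i+1}$. So all copies of a variable agree. For each $i$, there is a $j$ with $f_{i,j-1}$ false and $f_{i,j}$ true, and group 3 shows that $K_i$ is satisfied.
\end{proof}

\section{Distortion}\label{sec:dist}
Let $D(u,v)$ denote the shortest-path distance in a connected graph. We ask how faithfully this metric can be represented on the line.

\problem{\dist}{A connected graph $G$ and an integer $d$.}{$d$}{Is there a map $g:V(G)\to\mathbb Z$ with $D(u,v)\le|g(u)-g(v)|\le d\cdot D(u,v)$ for all $u,v$?}

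We call such a map an \emph{embedding}. By the triangle inequality, it is enough to check the upper bound for edges, and the lower bound for vertices that are consecutive on the line.

The reduction of~\cite{LMS} uses a path of vertices placed $d$ apart, with a layer of vertices between each two, and with edges that carry an ordering from each layer to the next. We keep this skeleton. Their construction stores information in every second position and never changes it. Ours uses almost all positions and allows rewriting.

\begin{theorem}\label{th:distlow}
\lsat\ reduces in polynomial time to \dist\ with $d=rB+O(b)$.
\end{theorem}
\begin{proof}
We first divide the \emph{offsets} $1,\dots,d-1$ into groups. A \emph{socket} consists of three consecutive offsets. Its middle offset is a \emph{hole} and the other two are \emph{post offsets}. From left to right, we have
\begin{itemize}
\item a socket with hole $\omega^-$;
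\item for each $i\in[b]$, three sockets with holes $e_{i,0}<e_{i,1}<c_i$;
\item for each $x=0,\dots,B-1$, a socket with hole $\lambda_x$, then a \emph{segment} $S_x$ of $r$ offsets, then a socket with hole $\rho_x$;
\item a socket with hole $\omega^+$.
\end{itemize}
Thus $d=rB+6B+9b+7$. Since $r\ge2$, two post offsets at distance 2 always belong to the same socket. Give each variable $z$ of $\psi$ an index $i(z)\in[b]$ such that variables in a common bag have different indices. The \emph{hole of the literal} ``$z=\epsilon$'' is $e_{i(z),\epsilon}$.

\paragraph{Layers.} The \emph{tests} of bag $X_\tau$ are the clauses assigned to it, a \emph{start test} $(u,x)$ for each link with $\alpha=\tau$, and an \emph{end test} $(u,x)$ for each link with $\beta=\tau$. Here $u$ ranges over $[B]$ and $x$ over $\{0,\dots,B-1\}$. For each bag in turn, create one layer without a test, followed by one layer for each of its tests. Let $\Lambda_1,\dots,\Lambda_M$ be all the layers, in this order.

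Each layer has exactly $d-1$ vertices, some of which have a \emph{list} of holes. A layer of $X_\tau$ contains the following vertices.
\begin{itemize}
\item A \emph{post} $P_o$ for every post offset $o$.
\item For every $z\in X_\tau$, two \emph{value vertices} $z_0,z_1$, where $z_\epsilon$ has the list $\{e_{i(z),\epsilon},c_{i(z)}\}$.
\item For every link with $\alpha\le\tau\le\beta$, \emph{carriers} numbered $1,\dots,B$.
\item If the test is a clause, a \emph{probe} whose list consists of the holes of its literals.
\item If it is a start test $(u,x)$, a probe whose list consists of $\omega^+$ and the holes of the literals of $[a_u\ne x]$, and a \emph{pointer} with the list $\{\rho_x,\omega^+\}$.
\item If it is an end test $(u,x)$, a probe whose list consists of $\omega^-$ and the holes of the literals of $[a'_u\ne x]$, and a pointer with the list $\{\lambda_x,\omega^-\}$.
\item \emph{Fillers}, to bring the total to $d-1$.
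\end{itemize}
Apart from posts and fillers there are at most $2b+rB+2$ vertices, so there is room for all of them.

\paragraph{Edges.} Within a layer, the vertices without a list form a clique. A vertex with a list is adjacent, within its layer, to exactly the posts $P_{o-1}$ and $P_{o+1}$ for the holes $o$ on its list.

Join every post, value vertex, and carrier to its counterpart in the next layer, if that exists. Join the pointer of a start test $(u,x)$ to carrier $u$ of the same link in the next layer. Join the pointer of an end test $(u,x)$ to carrier $u$ of the same link in the previous layer. These carriers exist because $\alpha<\beta$ and every bag begins with a layer without a test.

Add a path of \emph{hubs} $h_0,\dots,h_M$, and join $h_{\ell-1}$ and $h_\ell$ to all of $\Lambda_\ell$. Add two ordered cliques $Y^-$ and $Y^+$ of size $d$, completely joined to $h_0$ and $h_M$, respectively. Finally, join each post $P_o$ of $\Lambda_1$ to the last $d-o$ vertices of $Y^-$, and each post $P_o$ of $\Lambda_M$ to the first $o$ vertices of $Y^+$. Call the resulting graph $G$.

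\begin{claim}\label{cl:rigid}
After a reflection and a translation, any embedding $g$ of $G$ places the vertices of $\Lambda_\ell$ at the positions $(\ell-1)d+o$, for the offsets $o=1,\dots,d-1$. Along an edge from $\Lambda_\ell$ to $\Lambda_{\ell+1}$, the offset does not increase. Every post $P_o$ has offset $o$, and every vertex with a list has an offset from its list.
\end{claim}
\begin{proof}
Each hub has $2d$ neighbors, so its closed neighborhood fills the interval of radius $d$ around it. The closed neighborhoods of $h_{\ell-1}$ and $h_\ell$ intersect in $\Lambda_\ell\cup\{h_{\ell-1},h_\ell\}$, which has size $d+1$. Hence these hubs are exactly $d$ apart, and $\Lambda_\ell$ fills the space between them. As $g$ is injective, we may assume that $g(h_\ell)=\ell d$ for all $\ell$. An edge along which the offset increased would be longer than $d$.

The clique $Y^-$ lies at negative positions. So $P_o$ in $\Lambda_1$ has a neighbor at a position at most $o-d$, and its offset is at most $o$. Symmetrically, $P_o$ in $\Lambda_M$ has offset at least $o$. Offsets do not increase along the copies of $P_o$, so they all equal $o$.

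Let $v$ be a vertex with a list, at offset $o$. Since $1$ and $d-1$ are post offsets, the offsets $o-1$ and $o+1$ exist. Vertices at consecutive positions are adjacent in $G$. So both offsets are taken by posts adjacent to $v$. These two posts belong to one socket, and its hole $o$ is therefore on the list of $v$.
\end{proof}

Suppose that $G$ has an embedding. In the first layer containing the value vertices of $z$, at most one of them is at $c_{i(z)}$. Choose $\epsilon$ such that $z_{1-\epsilon}$ is at $e_{i(z),1-\epsilon}$, and set $\phi(z)=\epsilon$. Offsets do not increase, so all later copies of $z_{1-\epsilon}$ are in this hole too. Hence a probe can never use the hole of a false literal. The clause tests now show that $\phi$ satisfies $\psi$.

Fix a link and an index $u$, and let $x=\phi(a_u)$ and $x'=\phi(a'_u)$. In the start test $(u,x)$ the probe must be at $\omega^+$, so the pointer is at $\rho_x$. Likewise, the pointer of the end test $(u,x')$ is at $\lambda_{x'}$. The copies of carrier $u$ connect these two pointers by a path that advances one layer at each step. Thus $\lambda_{x'}\le\rho_x$, which means $x'\le x$. This holds for every $u$, and both $\phi(\mathbf a)$ and $\phi(\mathbf a')$ are permutations. So they are equal.

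For the converse, let $\phi$ be a solution. We place $Y^-,h_0,\Lambda_1,h_1,\dots,\Lambda_M,h_M,Y^+$ on consecutive integers. In each layer, $P_o$ goes to offset $o$. If $\phi(z)=\epsilon$, then $z_\epsilon$ goes to $c_{i(z)}$ and $z_{1-\epsilon}$ goes to $e_{i(z),1-\epsilon}$. This leaves the holes of true literals free. Carrier $u$ of a link on channel $j$ goes to the $j$-th offset of $S_{\phi(a_u)}$. No two carriers collide, since $\phi(\mathbf a)$ is a permutation and each channel has at most one link in a layer.

The probe of a clause takes the hole of a true literal. In a start test $(u,x)$ with $\phi(a_u)=x$, the probe takes $\omega^+$ and the pointer takes $\rho_x$. If $\phi(a_u)\ne x$, the probe takes the hole of a true literal and the pointer takes $\omega^+$. In both cases the pointer has a larger offset than carrier $u$. End tests are symmetric, and there the pointer has a smaller offset than the carrier, because $\phi(a'_u)=\phi(a_u)$. Fillers take the remaining offsets. Now consecutive vertices are adjacent and every edge has length at most $d$, so we have an embedding.
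\end{proof}

The matching upper bound scans the line with a window, as Saxe~\cite{Saxe} did for bandwidth and Fellows et al.~\cite{Fellows} did for \dist. The point is to store a window of length only $d$, at about $\log d$ bits per position.

\begin{theorem}\label{th:distup}
After polynomial-time preprocessing, \dist\ is decided by a polynomial-time nondeterministic machine with a main tape of $d\log d+O(d)$ cells. In particular, it can be solved in time $d^d2^{O(d)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $G$ have $n$ vertices. If $d\ge2n$, the answer is yes: list the vertices in depth-first order, with gaps equal to their distances. Otherwise, compute all distances. If some ball of radius $\delta$ has more than $2\delta d+1$ vertices, the answer is no.

The machine visits the positions $x=1,\dots,dn$. At each one it writes a vertex or a blank, and it starts with a vertex. It does not check for repetitions. Let $W_x$ be the set of vertices written at the positions $x-d+1,\dots,x$, and let $N(W_x)$ be the set of their neighbors. The machine keeps a set $R$, initially empty, and does the following at position $x$.
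\begin{enumerate}
\item If it writes a vertex $v$, it adds to $R$ the neighbors of $v$ outside $W_{x-1}$, and removes $v$ from $R$. If the previous vertex $v'$ was written at $x'$, it checks that $D(v,v')\le x-x'$.
\item If a vertex was written at $x-d$, it checks that this vertex has no neighbor in $R$.
\item It checks that $|N(W_x)|\le3d$, and it accepts if $R=\emptyset$.
\end{enumerate}
If the machine follows an embedding, then $R$ is the set of unwritten neighbors of written vertices. All checks succeed, and the machine accepts.

Conversely, take an accepting run. If $v$ is written at $x$, then each neighbor of $v$ is written at a position at most $x+d$: it either belongs to $W_{x-1}$, or it enters $R$ and must leave by step $x+d$. As $G$ is connected, every vertex is written. Let $g(v)$ be the first position of $v$. For an edge $uv$ we have $g(u)\le g(v)+d$ and $g(v)\le g(u)+d$. Step 1 and the triangle inequality give $|g(u)-g(v)|\ge D(u,v)$ for all $u,v$. So $g$ is an embedding.

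It remains to bound the space. Step 2 ensures that $R\subseteq N(W_x)$ after every position. So $R$ can be stored as a vector of at most $3d$ bits, indexed by $N(W_x)$ in a fixed order, and updated using a second such vector. It also follows that successive vertices are at most $d$ positions apart.

For each of the last $d+1$ positions we keep a field of $\lceil\log3d\rceil$ bits and one bit marking blanks. The most recent vertex is stored by name, in $O(\log n)$ bits. When $v$ is written $\delta$ positions after $v'$, we store the rank of $v'$ in the ball of radius $\delta$ around $v$. It goes into the $\delta$ fields that start at the position of $v'$, and it fits because $2\delta d+1\le(3d)^\delta$. Any vertex of the window can be recovered with $O(\log n)$ further bits, by walking back from the most recent one. This gives the space bound. The deterministic algorithm searches the graph of configurations.
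\end{proof}

\section{Disjoint Paths}\label{sec:paths}
We now turn to routing. We call the prescribed pairs \emph{demands} and their vertices \emph{terminals}. All terminals are distinct.

\problem{\disjpath}{An undirected graph $G$, demands $(s_1,t_1),\dots,(s_k,t_k)$, and a tree decomposition, path decomposition, or vertex ordering of width at most $w$.}{$w$}{Are there vertex-disjoint paths joining $s_i$ to $t_i$ for all $i\in[k]$?}

Paths that run side by side along a cylinder cannot change their cyclic order. However, they can all be rotated until a chosen track reaches a terminal, and then be rotated back. In this way a path can be started on any free track, or ended on its own track, with no crossing and almost no extra width. The set of tracks therefore stores a permutation, and the angles of rotation give access to it.

To control the rotations we use \emph{conflicts}. A conflict is a pair of edges that a solution may not both use. We first show that conflicts can be removed without destroying planarity, even if they join distant parts of a drawing.

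We draw on a cylinder $\mathbb R\times(\mathbb R/q\mathbb Z)$, which is homeomorphic to a punctured plane. A \emph{section} is a circle on which the first coordinate is constant. A \emph{drawing} of an instance with conflicts consists of a crossing-free drawing of its graph and, for each conflict, a curve joining interior points of its two edges. Conflict curves may cross edges and one another. Parallel edges are allowed. All curves are polygonal, with rational coordinates, and in general position. In particular, vertices, bends, crossings, and ends of curves have distinct first coordinates. The drawing has \emph{load} $(w,c)$ if every section meets the edges in at most $w$ points and the conflict curves in at most $c$ points.

\begin{lemma}\label{lem:conflicts}
Given an instance of \disjpath\ with conflicts, of maximum degree 3, and a drawing of load $(w,c)$, one can construct in polynomial time an equivalent instance without conflicts on a planar graph of maximum degree 3, with a vertex ordering of cutwidth $w+O(c+1)$.
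\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt}]
\node[v,label=above:$y$] (y) at (0,0) {};
\node[v,label=above:$y'$] (z) at (9,0) {};
\node[v,label=right:$s$] (s) at (2,0) {};
\node[v,label=left:$t$] (t) at (7,0) {};
\foreach \h/\i/\side in {1/1/above,-1/2/below}{
  \node[v,label=\side:$x^1_{\i}$] (a) at (2,\h) {};
  \node[v,label=\side:$x^2_{\i}$] (b) at (3.2,\h) {};
  \node[v,label=\side:$x^3_{\i}$] (c) at (5.8,\h) {};
  \node[v,label=\side:$x^4_{\i}$] (d) at (7,\h) {};
  \draw (y)--(a)--(b)--(c)--(d)--(z);
  \draw (s)--(a); \draw (t)--(d);
  \draw (b)--(4.1,1.6*\h)--(4.9,1.6*\h)--(c);
  \draw[dashed] (1,0.5*\h)--(2,0.35*\h);
  \draw[dashed] (2,0.6*\h)--(4,0.6*\h)--(4.5,\h);
  \draw[dashed] (4.5,1.6*\h)--(4.5,2.3*\h);
  \node at (4.5,2.55*\h) {to $e_{\i}$};
  \node at (4.5,1.35*\h) {$o_{\i}$};
}
\draw (-0.7,0)--(y); \draw (z)--(9.7,0);
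\end{tikzpicture}
\caption{Taking the conflict $\{e_1,e_2\}$ across an edge $yy'$. Dashed curves are conflicts.}
\label{fig:cross}
\end{figure}

\begin{proof}
Subdividing an edge does not change the answer, as a path uses either all of its pieces or none. A conflict passes to the piece on which its curve ends. Before each of the three steps below, we subdivide so that every edge carries at most one crossing or end of a conflict curve.

\emph{Step 1: crossings of two conflict curves.} Let one of the two conflicts be $\{e_1,e_2\}$. Cut its curve at the crossing. In the gap, draw a new demand whose terminals are joined by two parallel edges $g_1,g_2$. Replace the conflict by $\{e_1,g_1\}$ and $\{e_2,g_2\}$, drawn along the two halves of the curve. The new demand can be routed exactly when $e_1$ or $e_2$ is unused. Let the other curve enter and leave the new 2-cycle through $g_1$, on the two sides of the point where the first half ends. The crossing has become two crossings with an edge.

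\emph{Step 2: crossings of a conflict curve with an edge.} Suppose that the curve of $\{e_1,e_2\}$ crosses an edge. Subdivide the edge so that the crossing lies on a short piece $yy'$, with $y$ and $y'$ new. Replace this piece by the gadget of Figure~\ref{fig:cross}. For $i=1,2$, the gadget has a path $y\,x_i^1x_i^2x_i^3x_i^4\,y'$ on the side facing $e_i$, and a second edge $o_i$ between $x_i^2$ and $x_i^3$, drawn outside. We call the first edge between these two vertices the \emph{inner} edge. There is a new demand $(s,t)$, with edges $sx_i^1$ and $x_i^4t$. The edge $sx_i^1$ conflicts with $yx_i^1$ and with the inner edge on side $i$. We replace $\{e_1,e_2\}$ by $\{e_1,o_1\}$ and $\{e_2,o_2\}$. No curves cross inside the gadget, and all its degrees are at most 3.

In a solution of the new instance, the path from $s$ begins with some edge $sx_i^1$. The conflicts force it to continue to $x_i^2$ and then along $o_i$. So $e_i$ is unused. Any other path that enters the gadget runs through it between $y$ and $y'$, and we can send it along $yy'$ instead. This gives a solution of the old instance. Conversely, in an old solution some $e_i$ is unused. Route $(s,t)$ on side $i$ along $o_i$. If a path uses $yy'$, route it on the other side, along the inner edge. No conflict is violated.

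\emph{Step 3: conflicts without crossings.} Here we use a degree-3 form of the expel gadget of~\cite{BS}. Thicken the curve of each conflict $\{e_1,e_2\}$ to a thin band that meets $e_i$ in a short piece. Subdivide $e_i$ at the two ends $x_i,x_i'$ of this piece. Draw the two sides of the band as paths $x_1sx_2$ and $x_1'tx_2'$, add the demand $(s,t)$, and drop the conflict. If $e_i$ is unused, the new demand can take the path $sx_ix_i't$. Conversely, in a solution of the new instance, the paths of the old demands avoid all new terminals and so are paths of the old graph. The path from $s$ contains $x_1$ or $x_2$, so they do not use both $e_1$ and $e_2$.

The result is a crossing-free drawing of maximum degree 3. We subdivide once more to remove parallel edges. Steps 1 and 2 insert drawings of constant size into small discs, which we choose so that no section meets two discs of the same step. So each of them adds $O(1)$ to the load. Step 3 replaces each conflict curve by two curves that follow it closely. Hence every section meets the final drawing in $w+O(c+1)$ points. Ordering the vertices by their first coordinate gives the stated cutwidth.
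\end{proof}

\begin{theorem}\label{th:planar}
\lsat\ reduces in polynomial time to \disjpath\ on planar graphs of maximum degree 3, with a vertex ordering of cutwidth $rB+O(b)$.
\end{theorem}
\begin{proof}
Let $q=rB$. We first build a graph $H$ in which some edges are \emph{guarded} by literals. For an assignment $\phi$, let $H_\phi$ be obtained by deleting the edges whose guards are false.

On the cylinder, draw the $q$ \emph{lines} $[1,T+1]\times\{i\}$, for $i\in\mathbb Z_q$, with a vertex at each end. We will put further vertices on the lines. The piece of a line between two consecutive vertices is an edge, and it is unguarded unless stated otherwise. \emph{Slab} $\tau$ is the part of the cylinder with first coordinate between $\tau$ and $\tau+1$.

A \emph{switch} with variable $z$ and direction $\sigma\in\{1,-1\}$ has two consecutive vertices $u_i,v_i$ on each line $i$, with $u_i$ on the left. The edge $u_iv_i$ is guarded by $\neg z$. There is also a \emph{diagonal} $u_iv_{i+\sigma}$, guarded by $z$ and drawn in the strip between the lines $i$ and $i+\sigma$. For $\sigma=1$, we place the vertices from left to right in the order
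\[
u_0,\ u_1,v_1,\ u_2,v_2,\ \dots,\ u_{q-1},v_{q-1},\ v_0 ,
\]
and for $\sigma=-1$ we replace each index $i$ by $-i$. Each strip holds one diagonal, so there are no crossings. Each section meets at most two diagonals.

Let $a$ be a word with bits $z_0,\dots,z_{L-1}$, where $z_h$ has weight $2^h$. A \emph{port} for $a$ and channel $j$ has three parts, from left to right:
\begin{itemize}
\item for each $h$, a sequence of $2^h$ switches with variable $z_h$ and direction $-1$;
\item a vertex on line $(j-1)B$, with a pendant terminal attached to it;
\item for each $h$, a sequence of $2^h$ switches with variable $z_h$ and direction $1$.
\end{itemize}
For each link $(j,\alpha,\beta,\mathbf a,\mathbf a')$ and each $u\in[B]$, we put a port for $a_u$ and $j$ in slab $\alpha$, and a port for $a'_u$ and $j$ in slab $\beta$. Their two terminals form a demand.

For each clause, with $k\le b$ literals, we add a \emph{ladder} as a separate component. It consists of two paths $y_1\dots y_k$ and $y'_1\dots y'_k$, the rungs $y_iy'_i$, and the demand $(y_1,y_1')$. Rung $i$ is guarded by the $i$-th literal. We draw the ladder between two lines, in the slab of the bag to which the clause is assigned. Ports and ladders are placed one after another in the interiors of their slabs. The graph $H$ has maximum degree 3, and each section meets it in $q+O(b)$ points.

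\begin{claim}\label{cl:tracks}
The demands can be routed in $H_\phi$ if and only if $\phi$ is a solution of the \lsat\ instance.
\end{claim}
\begin{proof}
The demand of a ladder can be routed exactly when one of its rungs survives. So the ladders can all be routed exactly when $\phi$ satisfies $\psi$. Assume that it does.

In each switch, the surviving edges match the vertices $u_i$ perfectly to the vertices $v_i$. Thus, apart from ladders and pendant terminals, $H_\phi$ is a disjoint union of $q$ paths. We call the one that starts on line $i$ \emph{track} $i$. In a port for $a$, track $i$ moves to line $i-\phi(a)$ and then returns to line $i$. The terminal of a port for $a$ and $j$ therefore hangs from track $(j-1)B+\phi(a)$.

It follows that the terminals of demand $u$ of a link are connected if and only if $\phi(a_u)=\phi(a'_u)$. Suppose that this holds for all links and all $u$. Then the connecting paths are disjoint. Links on different channels use different tracks. Different links on one channel use different slabs. The demands of one link use different tracks, by the distinctness clauses.
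\end{proof}

We now replace guards by conflicts. Choose an interior point on each guarded edge $e$, with all first coordinates distinct. Next to this point, draw a small \emph{selector} for the variable $z$ of the guard. It is a new component, consisting of a demand whose terminals are joined by two parallel edges $g_0,g_1$. Using $g_\epsilon$ stands for $z=\epsilon$. Let $e$ conflict with the edge $g_\epsilon$ whose value makes the guard false. If $(g_0,g_1)$ and $(g'_0,g'_1)$ are selectors of the same variable that are consecutive from left to right, add the conflicts $\{g_0,g'_1\}$ and $\{g_1,g'_0\}$.

In any solution, all selectors of a variable now agree, and no edge with a false guard is used. Conversely, an assignment $\phi$ and a routing in $H_\phi$ give a solution. By Claim~\ref{cl:tracks}, the instance with conflicts is equivalent to the \lsat\ instance.

Draw each conflict as a straight segment in $\mathbb R\times[0,q)$, moving its ends slightly to obtain general position. We make the selectors so small that a section meets at most one selector together with the conflict to its guarded edge. A section then meets at most four conflicts between selectors of any one variable $z$. If a section in slab $\tau$ meets any of them, then $z\in X_\tau$. Indeed, selectors of $z$ lie only in slabs whose bags contain $z$, and these slabs are consecutive. The load is therefore $(q+O(b),O(b))$, and Lemma~\ref{lem:conflicts} completes the proof.
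\end{proof}

For the upper bounds we use the usual dynamic program, in the style of Scheffler~\cite{Scheffler}. The bound $w^w2^{O(w)}$ for pathwidth is given in~\cite{BM}. To reach it for treewidth, we count compatible pairs of states at join nodes rather than all pairs.

\begin{theorem}\label{th:pathsup}
Given a tree decomposition of width $w$, \disjpath\ can be solved in time $w^w2^{O(w)}n^{O(1)}$. Given a path decomposition of width $w$, after polynomial-time preprocessing it is decided by a polynomial-time nondeterministic machine with a main tape of $w\log w+O(w)$ cells.
\end{theorem}
\begin{proof}
For each demand add a new vertex, a \emph{marker}, adjacent to its two terminals. The other vertices are \emph{ordinary}. The task becomes to cover all markers by disjoint cycles, each containing at most one marker.

Choose a bag containing $s_i$ and a bag containing $t_i$, and add the marker of this demand to all bags on the tree path between them. Every path from $s_i$ to $t_i$ in $G$ meets each of these bags. So if some bag receives more than $w+1$ markers, the answer is no. Otherwise, convert the decomposition to the standard form with empty root and leaf bags, in which each node introduces a vertex, introduces an edge, forgets a vertex, or joins two equal bags. Each edge is introduced once, and a path decomposition needs no joins. Every bag has at most $w+1$ ordinary vertices and at most $w+1$ markers.

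A \emph{partial solution} at a node is a set of edges introduced at or below it with the following properties: all degrees are at most 2, forgotten markers have degree 2, forgotten ordinary vertices have degree 0 or 2, and each component has at most one marker. Its \emph{state} consists of the degrees of the bag vertices, the matching that pairs the two ends of each nontrivial path, and one bit per pair that says whether this path has a marker in its interior. The state determines how the partial solution can be extended. No pair consists of two markers. So a state can be stored as a pointer from each ordinary vertex to its partner, plus $O(w)$ bits. This is $w\log w+O(w)$ bits in total.

When a vertex is forgotten, we check its degree. When an introduced edge is taken, both its ends must have degree at most 1. The edge either closes a path into a cycle, or joins two possibly trivial paths, which may contain at most one marker between them. Each step changes $O(1)$ entries, and the partner of a marker can be found by scanning the pointers. On a path decomposition, a machine can therefore guess the edges while updating a single state in place. This proves the second statement.

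On a tree decomposition we compute all attainable states, of which there are $w^w2^{O(w)}$ per node. At a join node, two states are compatible if their degrees add up to at most 2 at every vertex, and each component of the union of their matchings has at most one marker. Here we count both marker vertices and the bits of the pairs. The union is a multigraph made of paths and cycles, and it determines the combined state.

Orient each component without a marker vertex as a directed path or cycle. Orient each path with a marker vertex away from the marker. In a cycle with a marker vertex, set aside one edge at the marker and orient the rest away from the marker. Now every ordinary vertex has at most one incoming edge, and markers have none. An edge that was set aside can be recorded by a flag at its ordinary end, since its other end is found by following incoming edges backwards. Hence a compatible pair of states is described by one pointer per ordinary vertex and $O(w)$ further bits. These bits give the degrees, the flags, and the child and the marker bit of each edge. We enumerate all $(2w+3)^{w+1}2^{O(w)}=w^w2^{O(w)}$ descriptions, discard the invalid ones, and look up the two states in the tables of the children.
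\end{proof}

\section{Chromatic Number}\label{sec:color}
Our last problem needs only standard list-coloring gadgets, of the kind used in~\cite{LMS,JJ}.

\problem{\chnum}{A graph $G$ with a path decomposition of width at most $w$, and an integer $\ell$.}{$w$}{Does $G$ have a proper coloring with $\ell$ colors?}

\begin{theorem}\label{th:color}
\lsat\ reduces in polynomial time to \chnum\ with $w=rB+O(b)$. After polynomial-time preprocessing, \chnum\ is decided by a polynomial-time nondeterministic machine with a main tape of $w\log w+O(w)$ cells.
\end{theorem}
\begin{proof}
Use the $\ell=B+b+1$ colors $0,\dots,B-1$ and $A_1,\dots,A_{b+1}$, represented by a clique called the \emph{palette}. We restrict a vertex to a list of colors by joining it to the palette vertices of all other colors. Create a vertex with the list $\{0,1\}$ for each variable. For each link, create $B$ carriers, each with the list $\{0,\dots,B-1\}$.

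Suppose we wish to forbid that vertices $v_1,\dots,v_k$, where $k\le b+1$, simultaneously get the colors $c_1,\dots,c_k\in\{0,\dots,B-1\}$. Join each $v_i$ to a new vertex $v_i'$ with the list $\{c_i,A_i\}$. Join all the $v'_i$ to a new vertex with the list $\{A_1,\dots,A_k\}$. This gadget can be colored exactly when some $v_i$ avoids $c_i$.

In this way, forbid the falsifying assignment of each clause. For each link, each $u$, and all $x\ne y$, forbid that $a_u$ has the value $x$ while carrier $u$ has the color $y$. Do the same for $a'_u$. The graph is then $\ell$-colorable exactly when the \lsat\ instance has a solution. For each $\tau$, take the palette, the vertices of $X_\tau$, and the at most $rB$ carriers of the links with $\alpha\le\tau\le\beta$. Repeat this bag, adding the gadgets that belong to $X_\tau$ one at a time. This gives a path decomposition of width $rB+O(b)$.

For the second statement, the answer is yes if $\ell>w$. Otherwise, the machine guesses a color for each vertex when it enters the decomposition, and stores only the colors of the current bag.
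\end{proof}

We can now put the reductions together.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:linked}, followed by Theorem~\ref{th:distlow}, \ref{th:planar}, or \ref{th:color}, reduces (P1) to (P2), (P4), or (P5). The new parameter is $k\le(1+o(1))\,p/\log p$, so $k\log k\le p+o(p)$. Problem (P4) reduces to (P3) with the same $w$. By Lemma~\ref{lem:machine} and Theorems~\ref{th:distup}, \ref{th:pathsup}, and~\ref{th:color}, each of (P2), (P3), and (P5) with parameter $k$ reduces to (P1) with $p=k\log k+O(k+\log n)$. Composing these reductions proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:coarse} and~\ref{cor:fine}]
Suppose a reduction of Theorem~\ref{th:main} turns measure $\mu$ into $\mu'$. By considering the cases $\mu'\le\sqrt\mu$ and $\mu'>\sqrt\mu$, we see that $\mu'/\iota(\mu')\le o(\mu)+O(\log n)$ for every $\iota$ as in the definition of little-$o$. So a $2^{o(\mu)}n^{O(1)}$ time algorithm for one problem gives such an algorithm for all five. Corollary~\ref{cor:coarse} follows from Proposition~\ref{prop:xnlp}.

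Likewise, time $2^{\gamma\mu}n^{O(1)}$ for one problem gives time $2^{(\gamma+\varepsilon)\mu}n^{O(1)}$ for the others, for every $\varepsilon>0$. Dynamic programming solves (P1) in time $2^pn^{O(1)}$, and the pw-SETH says exactly that the infimum for (P1) is 1. This proves Corollary~\ref{cor:fine}.
\end{proof}

\section{Conclusion}
We have shown that \dist, \disjpath, and \chnum\ are equivalent to \pwsat, up to lower-order terms in the exponent. Their slightly superexponential lower bounds hold exactly when $\XNLP\not\subseteq\FPT$, so no weaker assumption can support them. For \disjpath, neither planarity nor maximum degree 3 changes the leading term of the exponent. The reductions also preserve non-effective little-$o$ bounds, so they answer the question of Baste and Sau in its original ETH form as well. Several questions remain.
\begin{itemize}
\item Can the $2^{o(d\log d)}$ bound for \textsc{Closest String} be derived from $\FPT\ne\mathrm W[1]$? What about the $2^{o(k\log k)}$ bound for \chnum\ parameterized by vertex cover number? Neither problem has an evident way to rewrite stored information.
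\item Our equivalences are for pathwidth and cutwidth. Is planar \disjpath\ parameterized by treewidth equivalent, in the same sense, to SAT parameterized by treewidth?
\item Does the planar lower bound hold for subgraphs of a grid with $O(w)$ rows?
\end{itemize}

\end{document}
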